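\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TS}{T_{\mathsf S}}
\newcommand{\TB}{T_{\mathsf B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{The covering degree of symmetric beta-expansions in Pisot bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the covering degree of the multiple tiling given by the symmetric $\beta$-expansions for every Pisot number $\beta\in(1,2)$. It is $|N(\beta-1)|$, except for the two smallest Pisot numbers, where it is $2$. For Pisot units $\beta>2$, we prove that the degree is $1$ whenever $\beta$ has a negative conjugate, and also for all but finitely many $\beta$ in each bounded interval.
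\end{abstract}

\maketitle

\section{Introduction}

The construction of G.~Rauzy \cite{Ra} and W.~Thurston \cite{Th} attaches a family of tiles in $\R^{d-1}$ to a Pisot unit $\beta$ of degree $d$. For the greedy expansions this family is always a tiling, by the results of S.~Akiyama \cite{Ak} and M.~Barge \cite{Ba}.

The symmetric transformation $\TS\colon x\mapsto\beta x-\lfloor\beta x+\frac12\rfloor$ of S.~Akiyama and K.~Scheicher \cite{AS} behaves differently. C.~Kalle and W.~Steiner \cite{KS} proved that it gives a multiple tiling, and they found covering degree $2$ for two of the four cubic Pisot numbers in $(1,2)$. For the $d$-Bonacci number, H.~Rao, Z.-Y.~Wen and Y.-M.~Yang \cite{RWY} showed that $d-1$ divides the covering degree, and T.~Hejda \cite{He} proved that the two are equal. Hejda also reduced the tiling question for $\beta\in(1,2)$ to the same question for the balanced expansions. He asked whether these give a tiling for all Pisot numbers in some interval $(\gamma,2)$, and what happens for $\beta>2$ \cite[Problems 3 and 4]{He}.

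We settle the interval $(1,2)$ completely. All Pisot numbers in it are units.

\begin{theorem}\label{thm:main}
Let $\beta\in(1,2)$ be a Pisot number. The covering degree of the multiple tiling given by the symmetric $\beta$-expansions is $|N(\beta-1)|$ if $\beta>\sqrt2$. It is $2$ for the two Pisot numbers below $\sqrt2$, the roots of $x^3-x-1$ and $x^4-x^3-1$.
\end{theorem}

For the $d$-Bonacci number we have $|N(\beta-1)|=d-1$, so this contains \cite[Theorem 1]{He}. Hejda's description of the layers extends as well, and the best $\gamma$ in his question is the second smallest Pisot number:

\begin{theorem}\label{thm:layers}
The balanced $\beta$-expansions give a tiling for every Pisot number $\beta\in(\sqrt2,2)$, and a double tiling for the two smaller ones. In the first case, for each $h\in\Z$, the symmetric tiles indexed by
\[
\LL_h=\bigl([h]\cap[1-\tfrac\beta2,\tfrac12)\bigr)\cup\bigl([h-1]\cap[-\tfrac12,\tfrac\beta2-1)\bigr),
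\qquad [j]=j+(\beta-1)\Z[\beta],
\]
form a tiling.
\end{theorem}

For $\beta>2$ we expect a tiling for every Pisot unit. We do not prove this in full, but we obtain two results that hold without any restriction on the degree. By a conjugate of $\beta$ we always mean one different from $\beta$.

\begin{theorem}\label{thm:real}
Let $\beta>2$ be a Pisot unit. The symmetric $\beta$-expansions give a tiling in each of the following cases:
\begin{enumerate}
\item $\beta$ has a negative conjugate (for instance, $N(\beta)=-1$);
\item $\beta$ has a positive conjugate and $(\beta,\beta+2/\beta)$ contains no odd integer.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:finite}
For every $B>2$, the symmetric $\beta$-expansions give a tiling for all but finitely many Pisot units $\beta\in(2,B)$.
\end{theorem}

All four theorems come from one criterion, Lemma~\ref{lem:crit}. A covering degree larger than $1$ forces a finite linear relation between indicator functions of pieces of tiles. We exclude such a relation by finding an extreme point that belongs to only one piece.

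Section~\ref{sec:pre} fixes the notation and lists the results we quote. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:open} states what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Pisot numbers}
Throughout, $\beta$ is a Pisot unit of degree $d\ge2$, $N$ is the norm of $\Q(\beta)$, and $\Gamma=\Z[\beta]$. The map $\Phi\colon\Q(\beta)\to\R^{d-1}$ collects the non-identical embeddings, one from each complex pair. We let $\beta$ act linearly on $\R^{d-1}$ by $\beta\Phi(x)=\Phi(\beta x)$; this is a contraction. A finitely generated subgroup of $\Q(\beta)$ has only finitely many elements $x$ with $|x|$ and $|\Phi(x)|$ below a given bound.

We use three classical results. The Pisot numbers, including the integers $\ge2$, form a closed set \cite{Sa}. The conjugates of algebraic numbers whose degrees tend to infinity and whose Weil heights tend to zero become equidistributed on the unit circle \cite{Bi}. Finally, by J.~Dufresnoy and C.~Pisot \cite{DP}, the minimal polynomials of the Pisot numbers below the golden ratio are $x^6-2x^5+x^4-x^2+x-1$ and, after removal of any factors $x\pm1$,
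\[
p_n=x^n(x^2-x-1)+1,\qquad q_n=x^n(x^2-x-1)+x^2-1\qquad(n\ge2).
\]
Only $p_2$ and $q_2$ give numbers below $\sqrt2$.

\subsection{$\beta$-expansions}\label{sec:beta}
Let $X=[l,l+1)$ with interior $X^\circ$. Let $\fr t$ be the point of $X$ congruent to $t$ modulo $1$, and put $Tx=\fr{\beta x}$. For $l=-\frac12$ this is $\TS$. For $\beta<2$ and $l=\frac{2-\beta}{2\beta-2}$ it is the \emph{balanced transformation} $\TB$. Unless stated otherwise,
\[
\text{either } T=\TB \text{ and } \sqrt2<\beta<2,\qquad\text{or } T=\TS \text{ and } \beta>2 .
\]
In both cases $(\beta-1)(2l+1)\in\Z$.

A \emph{past} of $x_K\in X$ is a sequence $(x_n)_{n\ge K}$ in $X$ with $Tx_n=x_{n-1}$. Its \emph{digits} are the integers $e_n=\beta x_n-x_{n-1}$. It is \emph{regular} if it stays in $X^\circ$. A digit $e$ is \emph{allowed} at $x\in X^\circ$ if $(x+e)/\beta\in X^\circ$.

For $\TB$ we also use the coordinates $u=2(x-l)-1$ and $\epsilon=2e-1\in\{\pm1\}$. Then
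\begin{equation}\label{eq:bal}
u_n=(u_{n-1}+\epsilon_n)/\beta,\qquad \epsilon\text{ is allowed at }u\iff\epsilon u<\beta-1 .
\end{equation}
If $\epsilon$ is not allowed, then $-\epsilon$ leads to a point with $|u|\le(2-\beta)/\beta<\beta-1$, where both digits are allowed. For $\beta>2$, at least two digits are always allowed. In both cases, therefore, the regular pasts of a point of $X^\circ$ visit infinitely many points altogether.

Let $V$ be the smallest set that contains $l$ and $l+1$ and is closed under $v\mapsto\fr{\beta v}$. It lies in $\Gamma'=\Gamma+l\Gamma$ and has bounded image under $\Phi$, so it is finite. When an interval is pulled back along a sequence of digits, it can meet $l$ or $l+1$ only at a preimage of a point of $V$. This gives two facts.
\begin{itemize}
\item[(M1)] If $v<v'$ are consecutive in $V$, then all points of $[v,v')$ have pasts with the same digit sequences.
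\item[(M2)] If $J\subset X^\circ$ is an interval, $x\in J$ and $J\cap V\subset\{x\}$, then the digits of any regular past of $x$ define regular pasts of all points of $J$.
\end{itemize}

Every interval $J$ is mapped onto $X$ by some power of $T$, by an argument of R.~Williams \cite{Wi}. For $\beta>2$, either $TJ=X$ or $TJ$ contains an interval of length $\beta|J|/2$. For $\TB$, either $T^2J$ contains an interval of length $\beta^2|J|/2$, or $TJ$ contains a half of $X$, which $T^2$ maps onto $X$. Thus $T$ is a mixing Markov map. Its absolutely continuous invariant measure has full support, and almost every orbit is dense.

\subsection{Rauzy fractals}
For $x\in\Q(\beta)\cap X$, let $\RR(x)$ be the Hausdorff limit of the sets $\Phi(\beta^nT^{-n}x)$. By \cite[Theorem 4.10]{KS}, the tiles $\RR(x)$, $x\in\Gamma\cap X$, form a multiple tiling. In particular, each is the closure of its interior, and almost every point of $\R^{d-1}$ lies in the same number $m$ of them. This $m$ is the \emph{covering degree}; we have a \emph{tiling} if $m=1$.

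For $\beta<2$ we follow \cite{KS,He} and restrict $\TS$ and $\TB$ to the supports of their invariant measures. By \cite[Lemma 1]{He}, the bijection
\[
\chi(x)=\tfrac{x}{\beta-1}\ \text{ on }[1-\tfrac\beta2,\tfrac12),\qquad
\chi(x)=\tfrac{x+1}{\beta-1}\ \text{ on }[-\tfrac12,\tfrac\beta2-1)
\]
conjugates $\TS$ to $\TB$. Since $\Phi(\beta^n)\to0$, it follows as in \cite{He} that
\begin{equation}\label{eq:conj}
\RR_{\mathsf S}(x)=\Phi(\beta-1)\circ\RR_{\mathsf B}(\chi x),
\end{equation}
where $\circ$ is the componentwise product. We also quote from \cite[\S\,4.5.2]{KS} that $\TS$ gives a tiling for the Pisot roots of $x^3-x^2-1$ and $x^3-2x^2+x-1$. By \eqref{eq:conj}, so does $\TB$.

\section{Proofs}\label{sec:proofs}

Lemmas~\ref{lem:class}--\ref{lem:top} prepare the tiling criterion, Lemma~\ref{lem:crit}. We verify the criterion for the balanced expansions in Lemmas~\ref{lem:bal} and~\ref{lem:roots}, and then prove Theorems~\ref{thm:main} and~\ref{thm:layers}. The rest of the section treats $\beta>2$.

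\medskip

For $t\in\R$ put $X_t=(t+\Gamma)\cap X$, and let $\Omega=\{(t,x):x\in X_t\}$. The group $\Gamma$ acts on $\Omega$ by translating $t$. Let $D(x)$ be the set of sums $\sum_{n\ge1}e_n\Phi(\beta^{n-1})$ over all pasts of $x_0=x$, and put
\[
\RR(t,x)=\Phi(x-t)+D(x)\qquad\text{for }(t,x)\in\Omega .
\]
For $t\in\Q(\beta)$ this is $\RR(x)-\Phi(t)$. We have $T^{-1}X_{\beta t}=X_t$ and
\begin{equation}\label{eq:set}
\RR(\beta t,x)=\bigcup_{x'\in T^{-1}x}\beta\,\RR(t,x').
\end{equation}
By (M1), in any bounded region the family $\{\RR(t,x)\}_{x\in X_t}$ agrees with the family for some $t'\in\Gamma$ slightly larger than $t$. Hence \emph{it is a multiple tiling of degree $m$ for every $t$}, and one exceptional null set serves for all $t$. We enlarge this null set so that it contains $\Phi(\Q(\beta))$ and is invariant under $\beta^{\pm1}$. Points outside it are called \emph{generic}.

For generic $y$, let $M_y$ be the indicator function of $\{(t,x)\in\Omega:y\in\RR(t,x)\}$. It plays the role of the strands in \cite{BK}. For a function $f$ on $\Omega$, put $(\Lambda f)(\beta t,x)=\sum_{x'\in T^{-1}x}f(t,x')$. We write $x\sim x'$ if $T^nx=T^nx'$ for some $n$.

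\begin{lemma}\label{lem:class}
Let $y$ be generic. Then $\Lambda M_y=M_{\beta y}$. For almost every $t$, the support of $M_y(t,\cdot)$ meets each $\sim$-class of $X_t$ exactly once. In particular, there are exactly $m$ classes.
\end{lemma}

\begin{proof}
By \eqref{eq:set}, $\Lambda M_y\ge M_{\beta y}$. Both sides have sum $m$ over each $X_t$, so they are equal. Hence $\Lambda^nM_y\le1$ for all $n$, and each class is met at most once.

For almost every $t$, all $x\in X_t$ have dense orbits. We show that the tiles in the class of such an $x$ cover $\R^{d-1}$. Tiles have non-empty interior, and iterating \eqref{eq:set} cuts them into arbitrarily small pieces. Together with (M1), this gives an interval $J$, an integer $k$ and a ball $U$ around $0$ such that
\[
\beta^k\RR(t',z)+U\subset\RR(\beta^kt',T^kz)\qquad\text{whenever }(t',z)\in\Omega,\ z\in J .
\]
If $T^nx\in J$, then by \eqref{eq:set} the tiles $\RR(t,x')$ with $x'\sim x$ cover $\RR(t,x)+\beta^{-n-k}U$. This happens for arbitrarily large $n$.
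\end{proof}

Fix $C$ with $|z|+|\Phi(v)|\le C$ for all $z\in\bigcup_xD(x)$ and $v\in V$, and put
\[
S_y=\{t\in\Gamma':|y+\Phi(t)|\le C\}.
\]
This set is locally finite. By (M1), for $\gamma\in\Gamma$ the set of $t$ with $M_y(t,t+\gamma)=1$ is a union of intervals $[v-\gamma,v'-\gamma)$, with $v<v'$ consecutive in $V$. The endpoints of these intervals lie in $S_y$. In particular, the gaps of $S_y$ are at most $1$.

Now fix a compact interval $W$. A \emph{tower} is a sequence $(\gamma_n)_{n\ge K}$ in $\Gamma$, with $K\ge0$, such that
\[
W_n:=\beta^{-n}(W+\gamma_n)\subset X^\circ,\qquad \gamma_n-\gamma_{n-1}=e_n\beta^{n-1}\ \text{ with }e_n\in\Z .
\]
Then $T$ maps $W_n$ affinely onto $W_{n-1}$. The \emph{limit} of the tower is $\lim\Phi(\gamma_n)$. Its \emph{patch} is the map
\[
P\colon W\to X,\qquad P(t)=T^n\bigl(\beta^{-n}(t+\gamma_n)\bigr),
\]
which does not depend on $n$. We identify $P$ with the indicator function of its graph in $\Omega$. Let $\RR(P)$ be the set of limits of all towers with patch $P$. It lies in $\RR(t,P(t))$ for each $t\in W$, so it is bounded. A patch has slope $1$ and jumps only from $V$ to $V$, so only finitely many patches pass through a given point of $\Omega$.

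\begin{lemma}\label{lem:patch}
For generic $y$, the restriction of $M_y$ to $t\in W$ is the sum of all patches $P$ with $y\in\RR(P)$.
\end{lemma}

\begin{proof}
If $t\in W\cap\beta^nS_{\beta^{-n}y}$, then $t$ lies in a finite subset of $\Gamma'$ independent of $n$, and $y+\Phi(t)$ is exponentially small in $n$. Since $y\notin\Phi(\Gamma')$, there is no such $t$ for large $n$. Over $\beta^{-n}W$, the support of $M_{\beta^{-n}y}$ then consists of $m$ straight segments that avoid $V$. By (M2), each extends to a tower with limit $y$. Applying $\Lambda^n$, we see that $M_y$ is the sum of their patches, and these are distinct because $M_y\le1$. Conversely, every tower with limit $y$ gives one of the $m$ segments at all large levels, so it eventually agrees with one of these $m$ towers.
\end{proof}

Let $\phi$ be a linear form on $\R^{d-1}$; we abbreviate $\phi(\Phi(\gamma))$ to $\phi(\gamma)$. We call $\phi$ \emph{faithful} if it is injective on $\Gamma$. In that case we put
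\[
c_n=\phi(\beta^{n-1})\ne0,\qquad s_n=\operatorname{sign}c_n,\qquad h_\phi(P)=\sup\nolimits_{\RR(P)}\phi .
\]
The \emph{tails} of a past are the sums $\Sigma_n=\sum_{i>n}c_ie_i$. A regular past $(x_n)_{n\ge K}$ is \emph{optimal} if it maximizes $\Sigma_K$ among the regular pasts of $x_K$. (Maximizing a linear form over digit sequences is a standard way to find extreme points of self-affine sets; see \cite{SW}.)

\begin{lemma}\label{lem:top}
Let $\phi$ be faithful and let $P$ be a patch.
\begin{enumerate}
\item $\RR(P)$ has positive measure in every neighbourhood of each of its points.
\item Take a sequence of towers with patch $P$, each extended to the smallest possible $K$, whose limits $y$ satisfy $\phi(y)\to h_\phi(P)$. Then a subsequence converges termwise to a tower attaining $h_\phi(P)$.
\item If a tower attains $h_\phi(P)$ and $W_n$ is shorter than all gaps of $V$, then its digits after $n$ are those of an optimal past.
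\end{enumerate}
\end{lemma}

\begin{proof}
If $W_n$ is shorter than all gaps of $V$, choose $x\in W_n$ with $W_n\cap V\subset\{x\}$. By (M2), the continuations of the tower beyond $\gamma_n$ correspond to the regular pasts of $x$. This proves (3). One of these pasts reaches a point $x'\notin V$ at some level $n'$. The limits of the continuations then contain a translate of $\beta^{n'}D(x')$, which has positive measure. Letting $n\to\infty$ proves (1).

For (2), note that for given $K$ and $P$ there are finitely many choices of $\gamma_K$, and that the digits are bounded. So it suffices to show that $K$ stays bounded. Suppose that $K\to\infty$. Since $K$ is minimal, $W_K$ contains a point $x=\beta^{-K}(v+\gamma_K)$ with $Tx=l$; here $v\in W\cap\Gamma'$. We have $y+\Phi(v)\in\beta^K\RR(x)$, which tends to $0$. Hence $v$ takes finitely many values. We may assume it constant, and then $h_\phi(P)=-\phi(v)$.

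The reflection $\bar x=2l+1-x$ maps regular pasts to regular pasts, and $T\bar x=l$. Thus $\bar x-x\in\beta^{-1}\Z$. For large $K$, the reflected regular pasts of $x$ therefore define towers starting at $\gamma_K+\beta^K(\bar x-x)$, again with patch $P$. Let $E$ be the set of limits of the continuations of $\gamma_K$. The limits of the reflected towers form the set $-2\Phi(v)-E$. As $\phi\le-\phi(v)$ on both sets, $E$ lies in a hyperplane. But $E$ has positive measure, a contradiction.
\end{proof}

We call a faithful form \emph{separating} if, for any two optimal pasts, the difference $\Sigma_n-\Sigma'_n$ of their tails either vanishes for infinitely many $n$ or does not belong to $\phi(\Gamma)$. The second alternative does not depend on $n$.

\begin{lemma}\label{lem:crit}
Suppose that for every $W$ and every non-empty finite set of patches there is a faithful $\phi$ for which exactly one patch of the set maximizes $h_\phi$. Then $m=1$. In particular, $m=1$ if a separating form exists.
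\end{lemma}

\begin{proof}
\emph{Step 1: a module.} Let $V'$ be a finite subset of $\Gamma'\cap[l,l+1]$ that is closed under $v\mapsto\fr{\beta v}$ and contains all $v$ in this set with $|\Phi(v)|\le2C$. In particular $V\subset V'$. An \emph{edge} is a set $\{(x-\gamma,x):v\le x<v'\}\subset\Omega$, where $\gamma\in\Gamma$ and $v<v'$ are consecutive in $V'$. Let $A$ be the rational span of the indicator functions of the edges. It is a finitely generated module over the group ring $\Q[\Gamma]$, which is a ring of Laurent polynomials, and $\Lambda A\subset A$.

Call $f\in A$ \emph{even at $t$} if $f(t,\cdot)$ has the same sum on all classes of $X_t$. Let $A_0$ be the submodule of functions that are even at almost every $t$. If $y$ is generic and $t_1<t_2$ lie in $S_y$, then the restriction of $M_y$ to $t_1\le t<t_2$ belongs to $A$ by the choice of $V'$, and to $A_0$ by Lemma~\ref{lem:class}.

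The module $A/A_0$ is torsion-free. Indeed, let $f\notin A_0$, and let $t_0$ be the essential infimum of the set where $f$ is not even. In a non-trivial combination of translates of $f$, consider the leftmost translate. Just to the right of its copy of $t_0$, all the other terms are even almost everywhere. So the combination is not in $A_0$.

Hence $A/A_0$ embeds into $\Q[\Gamma]^r$ for some $r$. The constant terms of the $r$ coordinates are linear forms $\omega_1,\dots,\omega_r$ on $A$, each non-zero on only finitely many edges, and
\begin{equation}\label{eq:dual}
f\in A_0\iff\text{every $\omega_i$ vanishes on all translates of $f$.}
\end{equation}
Choosing a point on each edge, we write $\omega_i$ as a finite combination of point evaluations. It then applies to all functions on $\Omega$, and $\omega_i(M_y)=0$ for generic $y$.

\emph{Step 2: the forms vanish on patches.} Let $W$ contain the first coordinates of all the evaluation points. By Lemma~\ref{lem:patch},
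\[
\sum_P\omega_i(P)\,\mathbf 1_{\RR(P)}(y)=0\qquad\text{for generic }y .
\]
Only finitely many $P$ have $\omega_i(P)\ne0$. If there are any, apply the hypothesis to them. By Lemma~\ref{lem:top}(1), some generic $y$ lies in $\RR(P)$ for the maximizing patch and for none of the others. This is impossible, so $\omega_i(P)=0$ for every patch $P$.

\emph{Step 3: $\fr t\sim\fr{t+\beta}$ for almost every $t$.} For $j\in\{0,1\}$ put
\[
Q_j(t)=\fr{t+\beta}\ \text{ if }t<\beta l+j,\qquad Q_j(t)=\fr t\ \text{ if }t\ge\beta l+j .
\]
We identify these maps with the indicator functions of their graphs. Then $Q_1-Q_0\in A$, because $\fr{\beta l}$ and $\fr{\beta(l+1)}$ lie in $V$.

Any interval shorter than $\beta-1$ has an integer translate inside $\beta X^\circ$. On such an interval $\fr t=T((t+k)/\beta)$ for a suitable $k\in\Z$, and this step can be repeated indefinitely. Near $\beta l+j$ we have $Q_j(t)=T\fr{(t-j)/\beta}$, and the same applies. Consequently, for $n$ large, every translate of $\Lambda^nQ_j$ restricts to a patch on $W$. By Step~2 and \eqref{eq:dual}, $\Lambda^n(Q_1-Q_0)\in A_0$. This gives $\fr t\sim\fr{t+\beta}$ for almost every $t\in[\beta l,\beta l+1)$, and by periodicity for almost every real $t$.

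\emph{Step 4: there is one class.} Let $G$ be the group of all $\gamma\in\Gamma$ such that $\fr t\sim\fr{t+\gamma}$ for almost every $t$. It contains $1$ and $\beta$, so it is dense and is generated by its elements $\gamma\in(0,1-1/\beta]$. For such $\gamma$ and almost every $x\in[l,l+1-\gamma)$, applying $T$ gives $\fr{\beta x}\sim\fr{\beta x+\beta\gamma}$. As $\beta x$ runs through an interval of length at least $1$, we get $\beta\gamma\in G$. Thus $G=\Gamma$, and $m=1$ by Lemma~\ref{lem:class}.

Finally, let $\phi$ be separating and $h_\phi(P)=h_\phi(P')$. By Lemma~\ref{lem:top}, there are towers of $P$ and $P'$ with eventually optimal digits such that
\begin{equation}\label{eq:tie}
\phi(\gamma_n)+\Sigma_n=\phi(\gamma'_n)+\Sigma'_n .
\end{equation}
Hence $\Sigma_n=\Sigma'_n$ for some large $n$. Then $\gamma_n=\gamma'_n$, and so $P=P'$.
\end{proof}

A form \emph{attached} to a conjugate $\lambda$ is one with $c_n=\re(\alpha\lambda^{n-1})$, where $\alpha\in\C$. It is faithful for all $\alpha$ outside countably many lines. A \emph{block} is a maximal set of consecutive indices on which the signs $s_n$ alternate. If $\lambda$ has argument $\pi-\psi$ with $0<\psi<\pi$, then all blocks but the first have length $\lfloor\pi/\psi\rfloor$ or $\lceil\pi/\psi\rceil$, with average $\pi/\psi$. If $\psi=0$, there is a single infinite block.

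\begin{lemma}\label{lem:bal}
Let $T=\TB$, and let $k\ge1$ be odd with $\beta^k(\beta^2-2)\ge1$. If $\beta$ has a conjugate with argument $\pi-\psi$, where $0\le\psi<\pi/(k+1)$, then $m=1$.
\end{lemma}

\begin{proof}
Take a faithful form attached to this conjugate. We show that any regular past can be continued, from some index on, with the digits $\epsilon_n=s_n$. These digits maximize every term of the tail. So every optimal past ends with them, and the form is separating.

Put $\eta=1/(\beta+1)$. In \eqref{eq:bal}, $u_n$ has the sign of $\epsilon_n$. A change of digit is always allowed, and it multiplies $|u|-\eta$ by $-1/\beta$. Moreover $|u|-\eta$ always lies in $(-\eta,\beta\eta)$. As $k$ is odd, after at least $k$ consecutive changes we have
\[
|u|<\eta(1+\beta^{-k})\le\eta(\beta^2-1)=\beta-1,
\]
and then both digits are allowed.

All blocks but the first have length at least $k+1$, and arbitrarily late ones have length at least $k+2$ (or there is one infinite block). By the remark after \eqref{eq:bal}, the digit $s_n$ is allowed at one of any two consecutive positions of the given past. Switch to the digits $s_n$ at the first or second position of a block of length at least $k+2$. From then on, each repeated digit follows at least $k$ changes, so it is allowed.
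\end{proof}

One number needs slightly sharper estimates.

\begin{example}\label{ex:p5}
Let $\beta=1.570147\ldots$ be the Pisot root of $p_5=(x^2-1)(x^5-x^4-x^2-1)$. It has a conjugate $\lambda\approx-0.585+0.696i$, for which $7<2\pi/\psi<8$. So the blocks have length $3$ or $4$, two blocks of length $3$ are never adjacent, and two of length $4$ are adjacent infinitely often.

If $|u|=w\le0.57<\beta-1$ at the end of a block, then the digits $s_n$ are allowed throughout the next block. If that block has length $j$, they lead to
\[
|u|=f_j(w)=\eta+(-1/\beta)^{j-1}\bigl((1+w)/\beta-\eta\bigr).
\]
Evaluating at the endpoints gives
\[
f_4([0.2,0.57])\subset[0.2,0.3],\qquad f_3([0.2,0.3])\subset[0.2,0.57].
\]
Switch to the digits $s_n$ in the first of two adjacent blocks of length $4$. If this is possible at its first position, the block ends with $0.23<|u|<0.49$. Otherwise we switch at the second position, where $1/\beta<|u|\le2/\beta^2$, and the block ends with $0.48<|u|<0.561$. In both cases we can continue indefinitely. As in Lemma~\ref{lem:bal}, $m=1$.
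\end{example}

\begin{lemma}\label{lem:roots}
Every Pisot number in $(\sqrt2,2)$, other than the roots of $x^3-x^2-1$, $x^3-2x^2+x-1$ and $p_5$, satisfies the hypothesis of Lemma~\ref{lem:bal}.
\end{lemma}

\begin{proof}
First let $\beta$ be at least the golden ratio. We may take $k=1$, so we need a conjugate with negative real part. Suppose there is none. We use an auxiliary polynomial, in the manner of \cite{RS}:
\[
F(z)=z^3(z-1)^4(z^2+1)^2(z^2-z+1)^2 .
\]
On the right half of the unit circle, $|F|=(x(x-1)(2-x))^2\le\frac4{27}$, where $x=2\re z$. For $0\le y\le1$ we have $|F(\pm iy)|=y^3(1-y^4)^2(1-y^2+y^4)$, whose maximum is $0.1498\ldots$. So $|F|<0.152$ on the right half-disc. Also $0\le F<0.02$ on $[0,1]$, and $0<F(\beta)<F(2)=1800$. If $d\ge5$, then
\[
1\le|N(F(\beta))|<1800\cdot0.152^4<1 .
\]
If $d=4$, one conjugate is real, and the bound is $1800\cdot0.152^2\cdot0.02<1$. So $d\le3$. In this range that leaves the golden ratio, the Tribonacci number and the root of $x^3-2x^2+x-1$. The first two do have a conjugate with negative real part, and the third is excluded.

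Now let $\beta$ be below the golden ratio. The sextic polynomial and the $q_n$ with $n$ even change sign on $(-1,0)$. For them we take $\psi=0$ and $k$ large. The polynomial $p_3$ gives $x^3-x^2-1$. For $q_3$ we have $\beta=1.44326\ldots$ and $\beta^7(\beta^2-2)>1.08$, and the conjugate $\lambda\approx-0.831+0.322i$ has $\psi<\pi/8$.

There remain $p_n$ with $n=4$ or $n\ge6$, and $q_n$ with $n\ge5$ odd. These polynomials are negative at $1.52$, so $\beta>1.52$ and we may take $k=3$. Put $w(z)=z^n(z^2+z-1)$ for $p_n$, and $w(z)=z^n(z^2+z-1)/(1-z^2)$ for $q_n$. Then $-z$ is a root when $w(z)=1$ in the case of $p_n$ with $n$ odd, and when $w(z)=-1$ in the other cases.

Consider $z=\rho e^{i\psi}$ with $\frac23\le\rho\le1$ and $0\le\psi\le\frac\pi4$. For $\rho=\frac23$ we have $|w|\le(\frac23)^4\cdot\frac{19}5<1$. For $\rho=1$ we have $|z^2+z-1|^2=1+4\sin^2\psi$ and $|1-z^2|=2\sin\psi$. Hence $|w|\ge1$ there, strictly if $\psi>0$. In the case of $q_n$ we move this side slightly inwards to avoid the pole, keeping $|w|>1$. The continuous argument of $w$ is $0$ for $\psi=0$ and exceeds $(n+2)\pi/4$ for $\psi=\pi/4$. The Poincar\'e--Miranda theorem, applied to $\log|w|$ and $\arg w$, gives a point with $|w|=1$ and with $\arg w=2\pi$ or $\pi$, as required. It has $\rho<1$ and $0<\psi<\pi/4$, so $-\bar z$ is a suitable conjugate.
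\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:layers}]
Let $\beta>\sqrt2$. By Lemmas~\ref{lem:bal} and~\ref{lem:roots}, Example~\ref{ex:p5} and the two cubic cases quoted from \cite{KS}, $\TB$ has covering degree $1$. The map $\chi$ sends $\LL_h$ onto $X_t$ with $t=h/(\beta-1)$. By \eqref{eq:conj}, the tiles indexed by $\LL_h$ form an affine image of $\{\RR(t,x)\}_{x\in X_t}$, hence a tiling. The ring $\Gamma/(\beta-1)\Gamma$ is $\Z/N(\beta-1)\Z$. So the sets $\LL_h$ with $1\le h\le|N(\beta-1)|$ partition the indices of the symmetric tiles, and the covering degree is $|N(\beta-1)|$.

Let $\beta<\sqrt2$. For both numbers, $\beta-1$ is a unit and $\beta^2\in(\sqrt2,2)$. Also $\Z[\beta^2]=\Z[\beta]$, since $\beta=\beta^4-\beta^2$ for the cubic and $\beta=\beta^2-\beta^{-2}$ for the quartic. We use the usual renormalization. In the coordinate $u$, the sets
\[
I_0=[1-\beta,\beta-1),\qquad I_1=[-1,\beta^2-\beta-1)\cup[1+\beta-\beta^2,1)
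\]
are disjoint. The map $\TB$ sends $I_0$ bijectively onto $I_1$, and $I_1$ onto $I_0$. On $I_0$ we have $\TB^2u=\beta^2u\mp(\beta-1)$, which is the balanced transformation in base $\beta^2$ scaled by $\beta-1$. Hence the invariant measure lives on $I_0\cup I_1$, and the tiles indexed in $I_0$ form a tiling by the first part. The tiles indexed in $I_1$ are their images under $\beta$, so they form a second tiling. Thus $\TB$ has covering degree $2$, and by \eqref{eq:conj} so has $\TS$.
\end{proof}

From now on $\beta>2$ and $T=\TS$. Let $b$ be the integer with $2b-1<\beta<2b+1$, and put
\[
a=T(-\tfrac12)=b-\tfrac\beta2,\qquad\kappa=\tfrac12-\tfrac1\beta .
\]
Digits with $|e|\le b-1$ are always allowed, $\pm b$ is allowed at $x$ exactly when $\mp x>a$, and no other digits occur. We call $e_n$ \emph{extreme} if it maximizes $s_ne_n$ among the allowed digits. This is equivalent to $s_nx_n\ge\kappa$.

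\begin{lemma}\label{lem:easy}
We have $m=1$ if $\beta$ has a negative conjugate and $a<\kappa$, or if it has a positive conjugate and $a\ge-\kappa$.
\end{lemma}

\begin{proof}
Let $c_n=\lambda^{n-1}$ for this conjugate $\lambda$. If $\lambda<0$ and $a<\kappa$, then after an extreme digit $e_{n-1}$ the digit $bs_n$ is allowed and extreme. So every optimal past has $e_n=bs_n$ from its second digit on.

Let $\lambda>0$ and $a\ge-\kappa$. Let $f_n\ge0$ be the difference between the largest digit allowed at $x_{n-1}$ and $e_n$. If $f_n=0$, then $x_n\ge\kappa\ge-a$, and $b$ is not allowed next. Hence $e_{n+1}\le b-1+f_n-f_{n+1}$, and
\[
\Sigma_K\le\text{const}-\sum_{n>K}(c_n-c_{n+1})f_n .
\]
The constant depends only on $K$ and $x_K$, and equality holds when all $f_n$ vanish. Since $c_n>c_{n+1}$, every optimal past has $f_n=0$ throughout, so it ends with the digits $b-1$. In both cases the form is separating.
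\end{proof}

When $a\ge\kappa$, optimal pasts can be of two kinds.

\begin{lemma}\label{lem:two}
Let $a\ge\kappa$. Let $\phi$ be faithful, and suppose that $c_{n+1}/c_n\ge2$ implies $c_{n-1}/c_n<0$. Then each optimal past is of one of the following types:
\begin{itemize}
\item[(I)] $e_n=(b-1)s_n$ for all $n$;
\item[(II)] $e_j=bs_j$ for some $j$, and $e_n=(b-\frac12)\sigma_n-\frac12\sigma_{n-1}$ for $n>j$, where $\sigma_j=s_j$ and $\sigma_n$ is the sign of $(2b-1)c_n-c_{n+1}$ for $n>j$.
\end{itemize}
If $a\ge\kappa$ and $\beta$ has a non-real conjugate, then $m=1$.
\end{lemma}

\begin{proof}
Put $\delta=\beta-(2b-1)$, so that $a=(1-\delta)/2$ and $0<\delta\le2/\beta$. In particular $b\ge2$. We note two facts.

(i) If $e_n=\pm b$, then $\mp e_{n-1}\ge b-1$. Indeed, a digit at most $b-2$ leads to a point below $\kappa\le a$.

(ii) Let $\sigma,\sigma'\in\{\pm1\}$ and $\sigma x>a$. Then the digit $(b-\frac12)\sigma'-\frac12\sigma$ is allowed at $x$, and it leads to a point $x'$ with $\sigma'x'>\frac12-\delta/\beta>a$.

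If an optimal past never has $e_n=bs_n$, it is of type (I). Suppose that $e_j=bs_j$; then $s_jx_j>\frac12-\frac\delta{2\beta}>a$. Consider all integer sequences $(e'_n)_{n\ge j}$ in $[-b,b]$ that start with $e_j$ and obey rule (i), and take one that maximizes $\sum c_ne'_n$. Let $n>j$, and say $c_n>0$.

If $e'_{n+1}\ne b$, then $e'_n$ is as large as the rule permits: it is $b$ if $e'_{n-1}\le1-b$, and $b-1$ otherwise. If $e'_{n+1}=b$, then $e'_n=1-b$. Replacing both digits by $b-1$ respects the rule, so $c_{n+1}\ge2(b-1)c_n$, and hence $c_{n-1}<0$. Then $e'_{n-1}<0$, either by the first case with reversed signs or because $n-1=j$.

Thus $|e'_n|\ge b-1$ for all $n$, and $|e'_n|=b$ exactly when the digits change sign. So $e'_n=(b-\frac12)\sigma_n-\frac12\sigma_{n-1}$ for some signs $\sigma_n$. By (ii), all such sequences define regular pasts of $x_j$. Hence the given optimal past is itself a maximizer and has this form. Its tail $\Sigma_j$ equals
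\[
-\tfrac12s_jc_{j+1}+\tfrac12\sum_{n>j}\sigma_n\bigl((2b-1)c_n-c_{n+1}\bigr),
\]
which determines the signs. This proves the first claim.

Now let $\lambda$ be a non-real conjugate and $c_n=\re(\alpha\lambda^{n-1})$. The hypothesis on $(c_n)$ follows from $c_{n+1}+|\lambda|^2c_{n-1}=2\re(\lambda)c_n$. Two optimal pasts of the same type end with the same digits. For pasts of different types, twice the difference of the tails is congruent modulo $\phi(\Gamma)$ to $\pm\Delta(\alpha)$, where
\[
\Delta(\alpha)=H\bigl((2b-1-\lambda)\alpha\bigr)-2(b-1)H(\alpha),\qquad H(\alpha)=\sum_{n\ge0}|\re(\alpha\lambda^n)| .
\]
If no $\alpha$ gives a separating form, then by Baire's theorem $\Delta$ is linear on some open set.

No positive power of $\lambda$ is real, since otherwise a Galois automorphism would produce a conjugate of modulus $\beta$. So the lines $\re(\alpha\lambda^n)=0$ are distinct, and their union is dense. Away from $0$, the normal derivative of $H$ jumps by $2|\lambda|^n$ across the $n$th line, and $H$ is differentiable off these lines. For the jumps in $\Delta$ to cancel we need
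\[
(2b-1-\lambda)\lambda^{n'}=\pm2(b-1)\lambda^n
\]
for some $n,n'$. This gives $\beta-1\in2\Z[\beta]$, which is false. So a separating form exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The condition in (2) says that $a\ge-\kappa$, so (2) is part of Lemma~\ref{lem:easy}. For (1), Lemmas~\ref{lem:easy} and~\ref{lem:two} leave only the case where $a\ge\kappa$ and all conjugates are negative.

Let $\lambda$ be the conjugate of smallest modulus, and let $\phi_0$ have $c_n=\lambda^{n-1}$. The two types of optimal pasts end with the digits $(b-1)s_n$ and $bs_n$, so their tails differ by $\pm\lambda^n/(1+\lambda)$ for large $n$. If $d=2$, then $\beta^2=k\beta+1$ with $k\ge2$, and $N(\beta+1)=k$. So $1+\lambda$ is not a unit, and $\phi_0$ is separating.

Let $d\ge3$. We verify the first hypothesis of Lemma~\ref{lem:crit}. Take a finite set of patches on which $h_{\phi_0}$ has no unique maximizer. By \eqref{eq:tie}, distinct maximizers have different types, so there are exactly two, $P$ and $P'$. Let $\mu$ be another conjugate, and let $\phi_\varepsilon$ have $c_n=\lambda^{n-1}-\varepsilon\mu^{n-1}$. We let $\varepsilon\to0^+$ through faithful forms. The signs $s_n$ agree with those for $\phi_0$ when $n<n_\varepsilon$ and are opposite when $n\ge n_\varepsilon$, where $n_\varepsilon\to\infty$. There is only one repeated sign, so Lemma~\ref{lem:two} applies. For small $\varepsilon$, only $P$ and $P'$ can maximize $h_{\phi_\varepsilon}$. Suppose that both do, for all small $\varepsilon$.

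By Lemma~\ref{lem:top}(2), along a subsequence their maximizing towers converge to maximizing towers for $\phi_0$. Say that the limiting tower of $P$ ends with the digits $(-1)^{n-1}b$, and that of $P'$ with $(-1)^{n-1}(b-1)$. The limits of these two towers lie in $\Phi(\Q(\beta))$, where $\phi_0$ is injective. So they are one point $y$.

For small $\varepsilon$, the $\phi_\varepsilon$-maximizing towers agree with the limiting ones up to any fixed level. That of $P$ is therefore of type (II), so that of $P'$ is of type (I). Hence
\[
h_{\phi_\varepsilon}(P')=\phi_\varepsilon(y)+(2b-2)\sum_{n\ge n_\varepsilon}|c_n| .
\]
Continuing the tower of $P$ by fact (ii) above, with $\sigma_n=s_n$, gives
\[
h_{\phi_\varepsilon}(P)\ge\phi_\varepsilon(y)+(2b-1)\sum_{n\ge n_\varepsilon}|c_n| .
\]
This contradicts $h_{\phi_\varepsilon}(P)=h_{\phi_\varepsilon}(P')$.
\end{proof}

\begin{lemma}\label{lem:near}
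Let $a<\kappa$, and let $k\ge1$ be an integer with $|Ta-\frac b{\beta+1}|\ge\beta^{-k}$. If $\beta$ has a conjugate with argument $\pi-\psi$, where $0<\psi\le\pi/(k+2)$, then $m=1$.
\end{lemma}

\begin{proof}
Take a faithful form attached to this conjugate $\lambda$, and write $Ta=\beta a+q$ with $q\in\Z$. Cut the indices after each $n$ with $s_{n-1}=s_n$, discard the first piece, and call the others \emph{epochs}. Each epoch has length at least $k+2$, and the sign changes between consecutive epochs.

Consider an epoch ending at $n$; by symmetry, let $s_n=1$. For $0\le j\le k$, the number $|c_{n-1-j}|$ is proportional to $|\lambda|^{-j}\sin((j+\tau)\psi)$, with a fixed $\tau\in(0,1)$. Therefore
\begin{equation}\label{eq:weights}
|c_i|\ge c_{n-1}\qquad\text{for }n-k-1\le i\le n-2 .
\end{equation}
Put $q(x)=q$ if $x<-Ta$, and $q(x)=q-1$ otherwise. If $x_{n-2}=x$, then $e_n=b$ requires $x_{n-1}<-a$, that is, $e_{n-1}\le q(x)$. So the last two digits contribute at most
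\begin{equation}\label{eq:last}
\max\bigl\{bc_{n-1}+(b-1)c_n,\ q(x)c_{n-1}+bc_n\bigr\}.
\end{equation}
Since $a<\kappa$, both pairs of digits are allowed when $x\le-\kappa$.

Suppose that the epoch is entered after an extreme digit. Then the digits $bs_i$ are allowed up to position $n-2$. They lead to a point $x^*\le-\kappa$ with $|x^*+\frac b{\beta+1}|<\beta^{-k}$, from which \eqref{eq:last} is attained. No regular past gains more in this epoch. Indeed, if a past has the digits $bs_i$ at the $k$ positions in \eqref{eq:weights}, then also $|x_{n-2}+\frac b{\beta+1}|<\beta^{-k}$, and so $q(x_{n-2})=q(x^*)$. Otherwise it loses at least $c_{n-1}$ at these positions and gains at most $c_{n-1}$ in \eqref{eq:last}.

Being best possible, our word ends with an extreme digit, so such words can be concatenated. Any past can make its digit at the end of an epoch extreme without loss, and then continue in this way. Hence every optimal past attains the largest possible value in all late epochs. The tails of two optimal pasts then agree at the ends of these epochs, and the form is separating.
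\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that infinitely many Pisot units $\beta\in(2,B)$ have $m>1$. Pass to a sequence that converges to some $\beta_0$ and along which $b$ and $q=Ta-\beta a$ are constant; note that $|q|\le b$. By \cite{Sa}, $\beta_0$ is a Pisot number, possibly an integer. The degrees $d$ tend to infinity, and the heights $(\log\beta)/d$ tend to zero. By \cite{Bi}, every given open interval of arguments eventually contains the argument of a conjugate.

Lemma~\ref{lem:two} now shows that eventually $a<\kappa$, and so $\beta_0\ge2b-1+2/\beta_0$. Lemma~\ref{lem:near} then shows that $Ta-\frac b{\beta+1}\to0$. Hence $\beta_0$ is a root of
\[
g(x)=(x^2-2bx-2q)(x+1)+2b .
\]
If $\beta_0$ is an integer, then $\beta_0+1$ divides $2b$, although $\beta_0+1>2b$. So the minimal polynomial of $\beta_0$ is a factor of $g$ of degree at least $2$. But $g(-2)<0<g(-1)$, so $g$ has a root in $(-2,-1)$. This root is neither a conjugate of $\beta_0$ nor an integer, a contradiction.
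\end{proof}

\section{Open Problems}\label{sec:open}

\begin{problem}
Do the symmetric $\beta$-expansions give a tiling for every Pisot unit $\beta>2$? By Theorems~\ref{thm:real} and~\ref{thm:finite}, counterexamples would have no negative conjugate and no finite accumulation point.
\end{problem}

\begin{problem}
Does Lemma~\ref{lem:crit} extend to Pisot numbers that are not units, or to intervals $[l,l+1)$ without the reflection used in Lemma~\ref{lem:top}?
\end{problem}

\end{document}
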